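\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\T}{{\top}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\oP}{o_{\mathsf P}}
\newcommand{\OP}{O_{\mathsf P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sz}{\mathsf{z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\stac}{\hat\beta_{\mathrm{stack}}}
\newcommand{\se}{\hat\beta_{\mathrm{II}}}
\DeclareMathOperator{\Var}{var}

\title{Multi-Environment GLAMP Beyond Gaussian Designs:\\ State Evolution and a Sharp Criterion for Universality}
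\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
State evolution for Approximate Message Passing (AMP) with arbitrary non-separable Lipschitz denoisers, including multi-environment Generalized Long AMP (GLAMP), has been available for Gaussian designs. We establish it for all designs with independent standardized entries that have uniformly integrable squares and a bounded operator norm; bounded fourth moments suffice. We assume nothing about the structure of the denoisers. The resulting state evolution is not Gaussian in general. The Gaussian one remains valid whenever the expected outputs of the denoisers have no entry of order $\sqrt p$, and for every non-Gaussian i.i.d.\ design this condition is also necessary. As an application, we prove that the risks of the Stacked Lasso and of the Model Averaging Estimator are universal for all aspect ratios, all well-conditioned covariances and all signals of bounded energy.
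\end{abstract}

\section{Introduction}\label{sec:intro}

Transfer learning procedures combine data from several environments whose covariates and signals differ. When the sample sizes are comparable to the dimension $p$, approximate message passing (AMP) is one of the few tools that yield the exact risk of such procedures. For this purpose Wang, Song, Jiang and Sur \cite{WSJS} introduced multi-environment GLAMP, an iteration driven by one design matrix per environment. Its denoisers are non-separable, because the covariances of the environments enter through them. The main theorem of \cite{WSJS} says that the iterates follow a Gaussian state evolution. It assumes Gaussian designs, and \cite{WSJS} lists the removal of this assumption as an open direction.

The assumption cannot simply be dropped. Lovig, Wang and Fan \cite{LWF} exhibited a Lipschitz denoiser for which the Gaussian state evolution fails under non-Gaussian designs. They also proved universality for denoisers that can be approximated by polynomials obeying a family of tensor-network bounds. Two questions remain. Exactly which Lipschitz denoisers follow the Gaussian state evolution? And what happens for the others? This paper answers both.

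To preview the answer, consider a Wigner matrix $A$ and an iteration $x_k=Au_k$, where $u_k$ is a Lipschitz function of $x_1,\dots,x_{k-1}$. We show that the iterates behave like the process
\begin{equation}\label{eq:preview}
\bar x_k=\tilde Am_k+z_k+\E[\tilde A^\T\bar u_k]+\sum_{l<k}b_{kl}(\bar u_l-m_l),\qquad m_k=\E\bar u_k .
\end{equation}
Here $\tilde A$ is a non-symmetric matrix with independent entries distributed as those of $A$, the $z_k$ are Gaussian, and the $b_{kl}$ are Onsager coefficients. Thus the law of the entries acts only through the deterministic vectors $m_k$, and the fluctuations $\bar u_k-m_k$ always see a Gaussian matrix. Our results are the following.
\begin{enumerate}[label=(\roman*)]
\item The multi-environment form of \eqref{eq:preview} holds for all Lipschitz denoisers (Theorem~\ref{thm:main}). It needs no smoothness, delocalization, non-degeneracy or existence of limits.
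\item The Gaussian state evolution of \cite{WSJS} holds if the expected outputs of the denoisers have entries of size $o(\sqrt p)$. For any non-Gaussian i.i.d.\ design it holds \emph{only} in this case (Theorem~\ref{thm:crit}).
\item The Stacked Lasso and the Model Averaging Estimator are universal, even when the condition in (ii) fails. So is the Second-Step Estimator, if its first step omits the target data or the target sample size exceeds $p$ by a constant factor (Theorem~\ref{thm:lasso}).
\end{enumerate}
The proof uses neither Gaussian conditioning nor polynomial approximation. We add a little noise to each iterate and interpolate between the iteration and \eqref{eq:preview}. Along the path, the derivative of an observable is its covariance with an explicit score. The Poincar\'e inequality bounds the standard deviation of the observable by $O(p^{-1/2})$, and a martingale computation bounds that of the score by $o(p^{1/2})$. The denoisers are never differentiated in this computation.

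Section~\ref{sec:related} reviews earlier work. Section~\ref{sec:glamp} states the main results, Section~\ref{sec:transfer} applies them to transfer learning, and Section~\ref{sec:discussion} lists what remains open. All proofs are in the appendices.

\subsection*{Notations}
We write $\|v\|_q$ for the $\ell_q$ norm, $\|M\|_{\op}$ for the spectral norm and $\|M\|_{\max}$ for the largest absolute entry. For a vector, a matrix or a tuple of these, $|v|$ is the Euclidean norm of all its entries divided by $\sqrt p$; for scalars it is the absolute value. A vector is $o(1)$ or $\oP(1)$ if its norm $|\cdot|$ is. A map is called Lipschitz if its Lipschitz constant for $|\cdot|$ is bounded in $p$. The entrywise product is $u\circ v$, the all-ones vector is $\one$, the size of a set is $\#S$, and $x_{<k}=(x_1,\dots,x_{k-1})$. Limits are taken as $p\to\infty$. The positive constants $C,c$ do not depend on $p$.

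\section{Further Related Work}\label{sec:related}

\subsection{Approximate Message Passing}
State evolution for Gaussian matrices goes back to \cite{Bolt,BM11}. It was extended to non-separable denoisers in \cite{BMN} and to matrix-valued non-separable iterations in \cite{GB}, on which \cite{WSJS} builds. Reeves \cite{Reeves} proved dimension-free error bounds for Gaussian matrices when the state evolution covariance is non-singular. Universality for separable denoisers was studied in \cite{BLM,CL,DLS,WZF,Han,GJKP}. Recently Dwivedi and Kim \cite{DK} obtained it for separable $C^1$ denoisers and entries with uniformly integrable fourth powers.

The closest work to ours is \cite{LWF}. It assumes that the entries have moments of all orders and that the relevant covariances are non-singular. Its sufficient condition is verified for local denoisers, for separable denoisers composed with generic linear maps, and for spectral denoisers with generic signals. It also covers polynomial denoisers, which we do not. For Lipschitz denoisers, our condition is necessary as well as sufficient, and we describe the iterates when it fails.

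Several ingredients of our proof have precedents. Dembo, Lubetzky and Zeitouni \cite{DLZ} used the explicit likelihood of a noisy trajectory to prove universality for asymmetric Langevin dynamics, by a large deviation argument. Stein kernels for Lipschitz images of Gaussian variables appear in \cite{Chat}. Writing the limit of a Gaussian matrix as a Gaussian operator plus an adjoint is familiar from free probability and from Tensor Programs \cite{YL}.

\subsection{Transfer Learning}
The estimators in Section~\ref{sec:transfer} come from \cite{Bastani,LCL}, and \cite{WSJS} derived their risks for Gaussian designs. For one environment, the Gaussian theory of the Lasso is due to \cite{BM12} for isotropic designs and to \cite{CMW} for general covariances. Universality of the Lasso is known for independent covariates \cite{HS}, under block dependence \cite{LS}, and under linear dependence in the sparse regime \cite{MP}. See \cite{MS,ZLTL} for other approaches to non-Gaussian empirical risk minimization. To our knowledge, Theorem~\ref{thm:lasso} is new even for one environment.

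\section{Multi-environment GLAMP with General Designs}\label{sec:glamp}

\subsection{Setup}

\begin{definition}[Pseudo-Lipschitz functions]
A sequence of real functions $\phi=\phi_p$ is pseudo-Lipschitz of order $a\ge1$ if $|\phi(x)-\phi(y)|\le C(1+|x|+|y|)^{a-1}|x-y|$ for all $x,y,p$.
\end{definition}

\begin{assumption}[Designs]\label{asp:design}
The number $E$ of environments is fixed, and each $p/n_e$ is bounded away from $0$ and $\infty$. The designs are $X_e=(\xi_{e,ij}/\sqrt{n_e})\in\R^{n_e\times p}$, where:
\begin{enumerate}[label=\upshape(\alph*)]
\item the $\xi_{e,ij}$ are independent, with mean $0$ and variance $1$, and their squares are uniformly integrable over $e,i,j,p$;
\item $\|X_e\|_{\op}=\OP(1)$.
\end{enumerate}
\end{assumption}

The entries need not be identically distributed. If their fourth moments are bounded, the uniform integrability is automatic and (b) follows from \cite{Latala}.

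\subsection{Multi-environment GLAMP}

We recall the iteration of \cite{WSJS}. We absorb their deterministic side information into the denoisers and their factor $1/\kappa_e$ into $\Psi_e^t$.

\begin{definition}[GLAMP iterates]\label{def:glamp}
Fix integers $q_e$ and a deterministic $V^0=(V^0_e)_{e\le E}$ with $V_e^0\in\R^{p\times q_e}$ and $|V^0|=O(1)$. Let $\eta_e^t:\prod_{e'}\R^{p\times q_{e'}}\to\R^{p\times q_e}$ and $\Psi_e^t:\R^{n_e\times q_e}\to\R^{n_e\times q_e}$ be Lipschitz, with $|\eta_e^t(0)|+|\Psi_e^t(0)|=O(1)$ and $\Psi_e^{-1}=0$. For $t\ge0$,
\begin{equation}\label{eq:glamp}
R_e^t=X_e\eta_e^t(V^t)-\Psi_e^{t-1}(R_e^{t-1})(D^t_{V,e})^\T,\qquad
V_e^{t+1}=X_e^\T\Psi_e^t(R_e^t)-\eta_e^t(V^t)(D^t_{R,e})^\T .
\end{equation}
\end{definition}

\begin{definition}[Gaussian state evolution]\label{def:gse}
Put $Z_V^0=V^0$. The $2E$ families $(Z^t_{R,e})_{t\ge0}$ and $(Z^t_{V,e})_{t\ge1}$ are independent, and each has i.i.d.\ centered Gaussian rows. Write $\bar\eta_e^t=\eta_e^t(Z_V^t)$ and $\bar\Psi_e^t=\Psi_e^t(Z^t_{R,e})$. The row covariance of $Z^s_{R,e}$ and $Z^t_{R,e}$ is $\E[(\bar\eta_e^s)^\T\bar\eta_e^t]/n_e$, and that of $Z^{s+1}_{V,e}$ and $Z^{t+1}_{V,e}$ is $\E[(\bar\Psi_e^s)^\T\bar\Psi_e^t]/n_e$. The Onsager coefficients in \eqref{eq:glamp} are any bounded deterministic matrices with
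\begin{equation}\label{eq:onsager}
\begin{aligned}
\E[(\bar\Psi_e^{t-1})^\T\bar\Psi_e^{t-1}](D^t_{V,e})^\T&=\E[(Z^t_{V,e})^\T\bar\eta_e^t]+o(p)\qquad(t\ge1),\\
\E[(\bar\eta_e^t)^\T\bar\eta_e^t](D^t_{R,e})^\T&=\E[(Z^t_{R,e})^\T\bar\Psi_e^t]+o(p)\qquad(t\ge0).
\end{aligned}
\end{equation}
\end{definition}

By Stein's lemma, the averaged Jacobians used in \cite{WSJS} satisfy \eqref{eq:onsager}. Bounded exact solutions always exist: add $\epsilon I$ to the covariance, take averaged Jacobians, and pass to a limit point as $\epsilon\to0$. Our covariances are defined at finite $p$. They converge to those of \cite{WSJS} when the limits assumed there exist.

Our main theorem covers a larger class of iterations. There are two \emph{channels} per environment, $\chi=(e,+)$ and $\chi=(e,-)$. Set $X_{(e,+)}=X_e$, $X_{(e,-)}=X_e^\T$ and $n_\chi=n_e$, and let $\chi^*$ be the opposite channel.

\begin{definition}[Lipschitz recursion]\label{def:rec}
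Fix $T$ and channels $\chi_1,\dots,\chi_T$. Let $f_k$ be deterministic Lipschitz maps with $|f_k(0)|=O(1)$, the map $f_1$ being constant. The iterates are $x_k=X_{\chi_k}f_k(x_{<k})$ for $k\le T$.
\end{definition}

Listing the columns of the matrix products in \eqref{eq:glamp} gives such a recursion, and the GLAMP iterates are Lipschitz functions of it. Proximal gradient descent is another example.

\begin{definition}[General state evolution]\label{def:se}
Let $\tilde X_\chi$ be $2E$ independent matrices, with $\tilde X_\chi$ distributed as $X_\chi$. Define recursively $\bar u_k=f_k(\bar x_{<k})$, $m_k=\E\bar u_k$ and
\begin{equation}\label{eq:se}
\bar x_k=\tilde X_{\chi_k}m_k+z_k+\E[\tilde X_{\chi_k^*}^\T\bar u_k]+\sum_{l<k:\ \chi_l=\chi_k^*}b_{kl}(\bar u_l-m_l).
\end{equation}
The $z_k$ are centered, jointly Gaussian, independent of the $\tilde X_\chi$, and independent across channels. Within a channel $\chi$,
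\[
\E[z_kz_l^\T]=Q_{kl}I,\qquad Q_{kl}=\E[(\bar u_k-m_k)^\T(\bar u_l-m_l)]/n_\chi .
\]
The $b_{kl}$ solve $\sum_lQ_{jl}b_{kl}=\E[z_j^\T\bar u_k]/n_{\chi_k}$, where $j$ and $l$ range over the same steps as the sum in \eqref{eq:se}.
\end{definition}

The last system is solvable, because a linear combination of the $z_j$ with variance zero vanishes. For the same reason, all solutions give the same sum in \eqref{eq:se}.

\subsection{Main Results}

\begin{theorem}[State evolution for general designs]\label{thm:main}
Under Assumption~\ref{asp:design}, for every Lipschitz recursion and every pseudo-Lipschitz $\phi$ of order at most two,
\[
\phi(x_1,\dots,x_T)=\E[\phi(\bar x_1,\dots,\bar x_T)]+\oP(1).
\]
For $\phi$ of any order, $\phi(x)-\phi(\bar x)=\oP(1)$ however $x$ and $\bar x$ are coupled.
\end{theorem}

Theorem~\ref{thm:main} is proved in Appendix~\ref{app:main}, together with its analogue for Wigner matrices. Some bound on the norm is needed. If $\|X_e\|_{\op}\ge p^c$, the power iteration $(X_e^\T X_e)^kg$ from a Gaussian vector $g$ diverges in the norm $|\cdot|$ once $k>1/(4c)$, while its state evolution stays bounded. This happens for i.i.d.\ entries with tail exponent in $(2,4)$.

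\begin{theorem}[Sharp criterion for universality]\label{thm:crit}
Consider the iterates \eqref{eq:glamp} under Assumption~\ref{asp:design}, fix $T$, and consider the following two statements.
\begin{enumerate}
\item[\upshape(G)] For every pseudo-Lipschitz $\phi$ of any order,
\[
\phi(V^1,\dots,V^T,R^0,\dots,R^T)=\E[\phi(Z_V^1,\dots,Z_V^T,Z_R^0,\dots,Z_R^T)]+\oP(1).
\]
\item[\upshape(D)] For all $e$, $\|\E\bar\eta_e^t\|_{\max}=o(\sqrt p)$ for $t\le T$, and $\|\E\bar\Psi_e^t\|_{\max}=o(\sqrt p)$ for $t<T$.
\end{enumerate}
Then:
\begin{enumerate}[label=\upshape(\alph*)]
\item {\upshape(D)} implies {\upshape(G)}. For Gaussian designs, {\upshape(G)} holds without {\upshape(D)}.
\item If, for each $e$, the $\xi_{e,ij}$ are i.i.d.\ from a fixed non-Gaussian law, then {\upshape(G)} implies {\upshape(D)}.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:crit} is proved in Appendix~\ref{app:crit}. Its Gaussian case contains \cite[Theorem~1]{WSJS}.

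Condition (D) concerns only the Gaussian state evolution, and only its means. These always satisfy $\|\cdot\|_{\max}=O(\sqrt p)$, so (D) fails only when a single entry carries a constant amount of energy. For $t\ge1$, it holds for $\eta_e^t$ whenever this map is odd. It also holds if $\eta_e^t$ commutes with a group of row permutations whose smallest orbit grows with $p$, since the mean is then constant on orbits. The same remarks apply to $\Psi_e^t$.

\section{Applications to Transfer Learning}\label{sec:transfer}

\begin{assumption}[Transfer learning model]\label{asp:model}
We observe $y_e=X_e\Sigma_e^{1/2}\beta_e+w_e$ for $e\le E$. The designs satisfy Assumption~\ref{asp:design}, and $\Sigma_e,\beta_e,w_e$ are deterministic. For some constant $c_1$, the eigenvalues of $\Sigma_e$ lie in $[c_1^{-1},c_1]$, $|\beta_e|\le c_1$, and $c_1^{-1}\le|w_e|\le c_1$. Finally, $\|w_e\|_\infty=o(\sqrt p)$.
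\end{assumption}

The conditions on $w_e$ hold if its empirical law converges in 2-Wasserstein distance to a limit with nonzero second moment. Random signals and noise that are independent of the designs can be handled by conditioning.

Fix weights $\pi_e\ge0$, not all zero, and penalties $\lambda_j\ge c_1^{-1}$. The \emph{Stacked Lasso} $\stac$ minimizes
\begin{equation}\label{eq:stack}
\frac12\sum_e\pi_e\|y_e-X_e\Sigma_e^{1/2}b\|_2^2+\sum_j\lambda_j|b_j| .
\end{equation}
Let $\hat\beta_e$ be the Lasso fitted to environment $e$ alone, with its own penalties. The \emph{Model Averaging Estimator} is a fixed linear combination of the $\hat\beta_e$. The \emph{Second-Step Estimator} $\se$ minimizes $\frac12\|y_1-X_1\Sigma_1^{1/2}b\|_2^2$ plus either $\lambda\|b-\stac\|_1$ or $\sum_j\mu(|(\stac)_j|)\,|b_j|$. Here $\lambda\ge c_1^{-1}$, and $\mu\ge c_1^{-1}$ is a fixed Lipschitz function. If a minimizer is not unique, any measurable choice is allowed.

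\begin{theorem}[Universality of Lasso-based estimators]\label{thm:lasso}
Under Assumption~\ref{asp:model}, for every pseudo-Lipschitz $\phi$ there is a deterministic sequence $\bar\phi_p$, not depending on the laws of the entries of the designs, such that
\[
\phi(\stac,\hat\beta_1,\dots,\hat\beta_E)=\bar\phi_p+\oP(1).
\]
If $\pi_1=0$ or $\liminf n_1/p>1$, then $\se$ may be included among the arguments of $\phi$.
\end{theorem}

Theorem~\ref{thm:lasso} is proved in Appendix~\ref{app:lasso}. It transfers any Gaussian risk formula for these estimators, such as those of \cite[Theorems~2--4]{WSJS}, to all designs satisfying Assumption~\ref{asp:design}. Its proof does not use those formulas or their fixed-point assumptions. The vectors $\Sigma_e^{1/2}\beta_e$ may be concentrated on a single coordinate. Condition (D) then fails and the residuals need not be universal, but the estimators still are.

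\section{Discussion and Future Directions}\label{sec:discussion}

Theorems~\ref{thm:main} and \ref{thm:crit} describe Lipschitz GLAMP under Assumption~\ref{asp:design} for any fixed number of iterations. Three questions are left open.
\begin{enumerate}[label=(\roman*)]
\item \textbf{Rates.} Our results are asymptotic. We prove no analogue of the Gaussian error bounds of \cite{Reeves}, and we do not let $T$ grow.
\item \textbf{Other designs.} Variance profiles, dependent entries and designs with a vanishing fraction of nonzero entries are not covered.
\item \textbf{The second step.} Theorem~\ref{thm:lasso} does not cover $\se$ when the target data are used in both steps and $\liminf n_1/p\le1$. What is missing is an analogue of Lemma~\ref{lem:active}, a statement about Gaussian designs only.
\end{enumerate}

\begin{thebibliography}{99}\small
\bibitem{WSJS} L. Wang, Y. Song, K. Jiang and P. Sur. Multi-environment GLAMP: Approximate message passing for transfer learning with applications to Lasso-based estimators. arXiv:2505.22594, 2025.
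\bibitem{LWF} M. Lovig, T. Wang and Z. Fan. On universality of non-separable approximate message passing algorithms. arXiv:2506.23010, 2025.
\bibitem{Bolt} E. Bolthausen. An iterative construction of solutions of the TAP equations for the Sherrington--Kirkpatrick model. \emph{Comm. Math. Phys.} 325, 2014.
\bibitem{BM11} M. Bayati and A. Montanari. The dynamics of message passing on dense graphs, with applications to compressed sensing. \emph{IEEE Trans. Inform. Theory} 57, 2011.
\bibitem{BMN} R. Berthier, A. Montanari and P.-M. Nguyen. State evolution for approximate message passing with non-separable functions. \emph{Inf. Inference} 9, 2020.
\bibitem{GB} C. Gerbelot and R. Berthier. Graph-based approximate message passing iterations. \emph{Inf. Inference} 12, 2023.
\bibitem{Reeves} G. Reeves. Dimension-free bounds for generalized first-order methods via Gaussian coupling. arXiv:2508.10782, 2025.
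\bibitem{BLM} M. Bayati, M. Lelarge and A. Montanari. Universality in polytope phase transitions and message passing algorithms. \emph{Ann. Appl. Probab.} 25, 2015.
\bibitem{CL} W.-K. Chen and W.-K. Lam. Universality of approximate message passing algorithms. \emph{Electron. J. Probab.} 26, 2021.
\bibitem{DLS} R. Dudeja, Y. M. Lu and S. Sen. Universality of approximate message passing with semirandom matrices. \emph{Ann. Probab.} 51, 2023.
\bibitem{WZF} T. Wang, X. Zhong and Z. Fan. Universality of approximate message passing algorithms and tensor networks. \emph{Ann. Appl. Probab.} 34, 2024.
\bibitem{Han} Q. Han. Entrywise dynamics and universality of general first order methods. \emph{Ann. Statist.} 53, 2025.
\bibitem{GJKP} N. Gorini, C. Jones, D. Kunisky and L. Pesenti. Universality of first-order methods on random and deterministic matrices. arXiv:2604.11729, 2026.
\bibitem{DK} R. Dwivedi and T. Kim. Universality of approximate message passing under a fourth-moment tail condition. arXiv:2610.28971, 2026.
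\bibitem{DLZ} A. Dembo, E. Lubetzky and O. Zeitouni. Universality for Langevin-like spin glass dynamics. \emph{Ann. Appl. Probab.} 31, 2021.
\bibitem{Chat} S. Chatterjee. Fluctuations of eigenvalues and second order Poincar\'e inequalities. \emph{Probab. Theory Related Fields} 143, 2009.
\bibitem{YL} G. Yang and E. Littwin. Tensor Programs IVb: Adaptive optimization in the infinite-width limit. arXiv:2308.01814, 2023.
\bibitem{Bastani} H. Bastani. Predicting with proxies: Transfer learning in high dimension. \emph{Management Sci.} 67, 2021.
\bibitem{LCL} S. Li, T. T. Cai and H. Li. Transfer learning for high-dimensional linear regression: Prediction, estimation and minimax optimality. \emph{J. R. Stat. Soc. B} 84, 2022.
\bibitem{BM12} M. Bayati and A. Montanari. The LASSO risk for Gaussian matrices. \emph{IEEE Trans. Inform. Theory} 58, 2012.
\bibitem{CMW} M. Celentano, A. Montanari and Y. Wei. The Lasso with general Gaussian designs with applications to hypothesis testing. \emph{Ann. Statist.} 51, 2023.
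\bibitem{HS} Q. Han and Y. Shen. Universality of regularized regression estimators in high dimensions. \emph{Ann. Statist.} 51, 2023.
\bibitem{LS} S. Lahiry and P. Sur. Universality in block dependent linear models with applications to nonparametric regression. arXiv:2401.00344, 2024.
\bibitem{MP} S. Mesforush and R. Parhi. Lasso universality under linearly dependent covariates in the sparse regime. arXiv:2608.08390, 2026.
\bibitem{MS} A. Montanari and B. Saeed. Universality of empirical risk minimization. \emph{COLT}, 2022.
\bibitem{ZLTL} T. Zhang, C. Louart, M. Tiomoko and Z. Liao. An asymptotic one-sample surrogate for non-Gaussian ERM with general convex regularization. arXiv:2611.27754, 2026.
\bibitem{Latala} R. Lata{\l}a. Some estimates of norms of random matrices. \emph{Proc. Amer. Math. Soc.} 133, 2005.
\bibitem{Cramer} H. Cram\'er. \"Uber eine Eigenschaft der normalen Verteilungsfunktion. \emph{Math. Z.} 41, 1936.
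\bibitem{BT} A. Beck and M. Teboulle. A fast iterative shrinkage-thresholding algorithm for linear inverse problems. \emph{SIAM J. Imaging Sci.} 2, 2009.
\bibitem{RV} M. Rudelson and R. Vershynin. The Littlewood--Offord problem and invertibility of random matrices. \emph{Adv. Math.} 218, 2008.
\bibitem{TT} R. J. Tibshirani and J. Taylor. Degrees of freedom in lasso problems. \emph{Ann. Statist.} 40, 2012.
\bibitem{BvH} A. S. Bandeira and R. van Handel. Sharp nonasymptotic bounds on the norm of random matrices with independent entries. \emph{Ann. Probab.} 44, 2016.
\bibitem{Pisier} G. Pisier. Probabilistic methods in the geometry of Banach spaces. In \emph{Probability and Analysis}, Lecture Notes in Math. 1206, 1986.
\end{thebibliography}

\appendix
\numberwithin{equation}{section}
\numberwithin{theorem}{section}
\numberwithin{lemma}{section}
\numberwithin{proposition}{section}

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

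\subsection{Preliminaries: Symmetric Recursions and the Operator Form}

We prove a statement that is more flexible in two ways. First, we allow the \emph{symmetric setting}. It has one channel $\chi=\chi^*$, with $n_\chi=N$ and $X_\chi=A$. The matrix $A$ is symmetric, $\|A\|_{\op}=\OP(1)$, and the entries of $\sqrt NA$ on and above the diagonal satisfy Assumption~\ref{asp:design}(a). In this setting $N$ replaces $p$ throughout, and $\tilde X_\chi=\tilde A$ has $N^2$ independent entries, so it is not symmetric.

Second, the $\tilde X_\chi$ need not be copies of the $X_\chi$. An \emph{index} is a feature, a sample, or, in the symmetric setting, an element of $\{1,\dots,N\}$. Thus the columns of $X_\chi$ and the coordinates of $m_k$ are labelled by indices.

\begin{theorem}\label{thm:flex}
In either setting, let the $\tilde X_\chi$ be independent matrices of the same shapes and normalization as the $X_\chi$, with entries as in Assumption~\ref{asp:design}(a). Build \eqref{eq:se} from them. Suppose that for some set $S$ of indices:
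\begin{enumerate}[label=\upshape(\roman*)]
\item every entry of $\tilde X_\chi$ in a column $j\in S$ has the law of the corresponding entry of $X_\chi$;
\item $\max_k\max_{j\notin S}|m_{k,j}|=o(\sqrt p)$.
\end{enumerate}
Then the conclusions of Theorem~\ref{thm:main} hold.
\end{theorem}

Theorem~\ref{thm:main} is the case in which $S$ contains all indices.

We next write \eqref{eq:se} as the original recursion run with bounded operators. Take a probability space with separable $L^2$ that carries the $\tilde X_\chi$, any auxiliary variables needed later, and, independently of these, independent standard Gaussian vectors $\gamma_{\chi,1},\gamma_{\chi,2},\dots$. Let $\HH_d$ be the space of square-integrable random vectors in $\R^d$, with inner product $\E[u^\T v]$. Write $\|u\|_\HH=(\E|u|^2)^{1/2}$.

Suppose $X_\chi$ is $d'\times d$. Choose an orthonormal basis $(q_i)$ of the centered elements of $\HH_d$, and define a linear map by $\sz_\chi q_i=\gamma_{\chi,i}/\sqrt{n_\chi}\in\HH_{d'}$. The vectors $\sz_\chi u$ are deterministic linear combinations of the $\gamma_{\chi,i}$, even if $u$ depends on them. So they are jointly Gaussian, independent of the $\tilde X$'s and the auxiliary variables, and independent across channels, with
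\begin{equation}\label{eq:iso}
\E[(\sz_\chi u)(\sz_\chi v)^\T]=\E[u^\T v]\,I/n_\chi .
\end{equation}
We use only these properties. Define
\begin{equation}\label{eq:ops}
\sL_\chi u=\tilde X_\chi\E u+\sz_\chi(u-\E u),\qquad \sX_\chi=\sL_\chi+\sL_{\chi^*}^*,
\end{equation}
where a star on an operator denotes the adjoint. Then $\sL_\chi^*\sL_\chi=(d'/n_\chi)I$, so $\|\sX_\chi\|=O(1)$. In the symmetric setting we write $\sA$ for $\sX_\chi$, and $\|\sA\|\le2$.

\begin{lemma}[Operator form]\label{lem:op}
The sequence $\bar x_k=\sX_{\chi_k}f_k(\bar x_{<k})$ satisfies \eqref{eq:se} with $z_k=\sz_{\chi_k}(\bar u_k-m_k)$. This remains true if the $f_k$ also depend on auxiliary variables that are independent of the $\tilde X_\chi$.
\end{lemma}

\begin{proof}
Let $\chi=\chi_k^*$. We have $\sL_\chi^*\bar u_k=\E[\tilde X_\chi^\T\bar u_k]+\sz_\chi^*\bar u_k$. By induction, $\bar u_k$ is a function of the $\tilde X$'s, the auxiliary variables and $z_{<k}$. Let $v$ be centered and orthogonal to all $\bar u_l-m_l$ with $l<k$ and $\chi_l=\chi$. By \eqref{eq:iso}, $\sz_\chi v$ is independent of $\bar u_k$, so $v$ is orthogonal to $\sz_\chi^*\bar u_k$. Hence $\sz_\chi^*\bar u_k=\sum_lb_{kl}(\bar u_l-m_l)$ for some numbers $b_{kl}$. Pairing with $\bar u_j-m_j$ gives the equations of Definition~\ref{def:se}.
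\end{proof}

\subsection{Proof of Theorem~\ref{thm:flex}}

Call a variable \emph{$K$-regular} if it has mean $0$ and variance $1$ and equals $h(\gamma)$, where $\gamma$ is standard Gaussian and $h$ is $K$-Lipschitz with $|h|\le K$.

\begin{lemma}[Regularization]\label{lem:reg}
Fix a family of standardized laws with uniformly integrable squares, and $\epsilon\in(0,1/8]$. There is $K$ such that each law is that of $h(\gamma)+\delta_1+\delta_2$, where $h(\gamma)$ is $K$-regular and $h$ depends only on the law. The $\delta_i$ are centered with $\E\delta_i^2\le49\epsilon^2$, $|\delta_1|\le K$, and $\delta_2$ is independent of $\gamma$.
\end{lemma}

\begin{proposition}[Regular entries and noisy iterates]\label{prop:reg}
Fix $\epsilon>0$ and $K$. In the symmetric setting, modified so that $A$ has zero diagonal, suppose that the other entries of $\sqrt NA$ and all entries of $\sqrt N\tilde A$ are $K$-regular. Let $g_k,g_k'$ be independent standard Gaussian auxiliary vectors, and put
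\[
\bar y_k=\sA\bar u_k+\epsilon(g_k+g_k'),\qquad \bar u_k=f_k(\bar y_{<k}),\qquad m_k=\E\bar u_k .
\]
Suppose that $\#S=o(N)$, that (i) of Theorem~\ref{thm:flex} holds off the diagonal, and that (ii) holds for these $m_k$. Then there are a copy $A^\sharp$ of $A$ and random vectors $y_k$ with
\[
y_k=A^\sharp f_k(y_{<k})+\epsilon(g_k+g_k')+\oP(1),
\]
such that $\phi(y)=\E\phi(\bar y)+\oP(1)$ and $\Var\phi(\bar y)\to0$ for every Lipschitz $\phi$.
\end{proposition}

Both results are proved in Section~\ref{sec:aux}.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:flex}}]
\emph{Reduction to the symmetric setting.} Let $N=p+\sum_en_e$, and label coordinates by features and samples. Let $A$ have the blocks $\sqrt{n_e/N}\,X_\chi$ between the features and the samples of environment $e$. Fill the other entries, subject to symmetry, with independent $\mathcal N(0,1/N)$ variables. Build $\tilde A$ in the same way from the $\tilde X_\chi$, without symmetry.

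To multiply by $X_\chi$, one pads with zeros, multiplies by $A$, restricts to a block and rescales. So the recursion embeds in a symmetric one. The same operations turn $\sA$ into operators of the form \eqref{eq:ops}. The resulting maps $\sz_\chi$ are independent, because distinct channels have orthogonal inputs or disjoint output blocks. By Lemma~\ref{lem:op}, the state evolution embeds as well, and (i) and (ii) are preserved. We now work in the symmetric setting.

Since $|m_k|=O(1)$, only $O(\sqrt N)$ indices have $\max_k|m_{k,j}|>N^{1/4}$. Removing all other indices from $S$ preserves (i) and (ii). So we may assume $\#S=o(N)$.

\emph{Regularizing the state evolution.} Fix $\epsilon\in(0,1/8]$. In this proof, $C$ does not depend on $\epsilon$ or $K$. Apply Lemma~\ref{lem:reg} to each entry of $\tilde A$, and let $\tilde A'$ be the regular part. Define $\sA'$ from $\tilde A'$ and the same map $\sz$. The entries of $\tilde A-\tilde A'$ are independent and centered, with variance at most $C\epsilon^2/N$. Hence $\|\sA-\sA'\|\le C\epsilon$. Define recursively
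\[
d_k=m_k-\E f_k(\bar y_{<k}),\qquad \bar y_k=\sA'\big(f_k(\bar y_{<k})+d_k\big)+\epsilon(g_k+g_k').
\]
Induction on $k$ gives $|d_k|+\|\bar y_k-\bar x_k\|_\HH\le C\epsilon$. The shifts $d_k$ are deterministic. They make the means of the new recursion exactly $m_k$, so (ii) still holds.

\emph{Regularizing the design.} Lemma~\ref{lem:reg} also gives $A=A'+\Delta_1+\Delta_2$, where we put the whole diagonal of $A$ into $\Delta_2$. Since $h$ depends only on the law, (i) holds for $A'$ and $\tilde A'$ off the diagonal. By Lemma~\ref{lem:norm}, $\|A'\|_{\op}\le C$ and $\|\Delta_1\|_{\op}\le C\epsilon$ with probability tending to one.

Let $x'_k=A'u_k'$, with $u_k'=f_k(x'_{<k})$. Apply Proposition~\ref{prop:reg} to $A'$, $\tilde A'$ and the maps $f_k+d_k$. If $x'$ is computed with the copy of $A'$ given there, induction on $k$ shows that $|x'-y|\le C\epsilon+\oP(1)$. So, for $1$-Lipschitz $\phi$,
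\begin{equation}\label{eq:xprime}
|\phi(x')-\E\phi(\bar x)|\le C\epsilon+\oP(1),\qquad \Var\phi(\bar x)\le C\epsilon^2+o(1).
\end{equation}
The first bound concerns only the law of $x'$. Next,
\[
x_k-x_k'=A\big(f_k(x_{<k})-u_k'\big)+\Delta_1u_k'+\Delta_2u_k' .
\]
As $\Delta_2$ is independent of $A'$, we have $\E[|\Delta_2u_k'|^2\mid A']\le(C\epsilon^2+1/N)|u_k'|^2$. By Markov's inequality and induction, for each $\Lambda$,
\[
\PR\big(|x-x'|>C_\Lambda\sqrt\epsilon\big)\le\PR(\|A\|_{\op}>\Lambda)+C\epsilon+o(1).
\]
Let $N\to\infty$, then $\epsilon\to0$, then $\Lambda\to\infty$. With \eqref{eq:xprime}, this gives $\phi(x)=\E\phi(\bar x)+\oP(1)$ and $\Var\phi(\bar x)\to0$ for every Lipschitz $\phi$.

\emph{Pseudo-Lipschitz functions.} Let $\Pi$ be the projection onto the ball of radius $\varrho=1+\sup_N\E|\bar x|$. The Lipschitz case, applied to $|\cdot|$, shows that $x=\Pi x$ and $\bar x=\Pi\bar x$ with probability tending to one. Since $\phi\circ\Pi$ is Lipschitz, both $\phi(x)$ and $\phi(\bar x)$ equal $\E\phi(\Pi\bar x)+\oP(1)$. Finally, if $\phi$ has order $a$,
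\[
\E|\phi(\bar x)-\phi(\Pi\bar x)|\le C\big(\E(1+|\bar x|)^{2a-2}\big)^{1/2}(\Var|\bar x|)^{1/2}.
\]
This tends to zero whenever $\E|\bar x|^{2a-2}$ is bounded, in particular for $a\le2$.
\end{proof}

\subsection{Proof of Auxiliary Results}\label{sec:aux}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:reg}}]
Choose $M\ge1$ with $\E[\xi^2;|\xi|>M]\le\epsilon^2$ throughout the family. Write $\xi=(1-\iota)\xi_0+\iota\xi_1$ with $\iota,\xi_0,\xi_1$ independent. Here $\iota$ is Bernoulli with mean $\PR(|\xi|>M)$, and $\xi_0,\xi_1$ have the laws of $\xi$ given $|\xi|\le M$ and $|\xi|>M$. Both $\iota\xi_0$ and $\iota\xi_1$ have $L^2$ norm at most $\epsilon$. Put $\delta_2=\iota\xi_1-\E[\iota\xi_1]$.

Realize $\xi_0=q(\gamma)$ with $q$ nondecreasing, $|q|\le M$, and $\gamma$ independent of $(\iota,\xi_1)$. Let $r=\epsilon^2/(2M^2)$ and $h_0(x)=r^{-1}\int_x^{x+r}q$. This function is $2M/r$-Lipschitz, and
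\[
\E(h_0-q)^2(\gamma)\le2M\,\E[q(\gamma+r)-q(\gamma)]\le2M^2r=\epsilon^2 .
\]
So $h_0(\gamma)$ is within $3\epsilon$ of $\xi$ in $L^2$, and its standardization $h(\gamma)$ is within $6\epsilon$. The remainder $\delta_1=(1-\iota)\xi_0+\E[\iota\xi_1]-h(\gamma)$ is centered and bounded, with $L^2$ norm at most $7\epsilon$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:reg}}]
Constants may now depend on $\epsilon$ and $K$. Take $A$ independent of everything else. Write $\ip uv=u^\T v/N$. Let $P$ be the coordinate projection onto $S^c$, and put $P^\perp=I-P$, $\hat v=Pv$ and $B=\tilde AP^\perp$. We write $Y=O_*(a_N)$ if, for every $q<\infty$, the $L^q$ norm of $Y$ is $O(a_N)$ uniformly in the parameter $s$ introduced below. We define $o_*$ likewise. By H\"older's inequality these symbols multiply in the usual way. By (ii), $\|\hat m_k\|_4=o(\sqrt N)$.

\emph{Step 1: Stein kernels.} By Lemma~\ref{lem:stein}, each entry $A_{ij}$ with $i\ne j$ has a kernel $\tau_{ij}$, a function of the Gaussian variable behind that entry, with
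\begin{equation}\label{eq:kernel}
\E[A_{ij}F(A_{ij})]=\E[\tau_{ij}F'(A_{ij})],\qquad \E\tau_{ij}=1/N,\qquad|\tau_{ij}|\le K^2/N .
\end{equation}
Put $\tau_{ii}=0$, and define $\tilde\tau$ from $\tilde A$ in the same way, diagonal included. Let $\tau^\circ=\tau-\one\one^\T/N$ and $\tilde\tau^\circ=\tilde\tau-\one\one^\T/N$.

Let $M$ be one of $\tau^\circ$, $\tilde\tau^\circ$, $(\tilde\tau^\circ)^\T$. Lemma~\ref{lem:norm} gives $\|M\|_{2\to2}=O_*(N^{-1/2})$, and $\|M\|_{1\to\infty}=\|M\|_{\max}=O(1/N)$. By the Riesz--Thorin theorem, $\|M\|_{4/3\to4}=O_*(N^{-3/4})$. Hence, simultaneously for all vectors $a,a'$,
\begin{equation}\label{eq:RT}
\|M(a\circ a')\|_4\le O_*(N^{-3/4})\,\|a\|_4\|a'\|_2 .
\end{equation}

\emph{Step 2: the process $\bar y$.} By Lemma~\ref{lem:op}, with $\nu_k=\E[\tilde A^\T\bar u_k]$,
\[
\bar y_k=\zeta_k+\nu_k+\sum_{l<k}b_{kl}(\bar u_l-m_l),\qquad\zeta_k=\tilde Am_k+z_k+\epsilon(g_k+g_k').
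\]
Thus $\bar u_k$ is a function of $\zeta_{<k}$. For $j<k$, the Gaussian vector $z_j-\epsilon^{-1}\sum_{l<k}Q_{jl}g_l$ is uncorrelated with each $z_l+\epsilon(g_l+g_l')$, $l<k$. It is therefore independent of $\bar u_k$. So the equations for the $b_{kl}$ are solved by
\begin{equation}\label{eq:b}
b_{kl}=\E\ip{g_l}{\bar u_k}/\epsilon=\E\ip{g_l'}{\bar u_k}/\epsilon ,
\end{equation}
and we make this choice. The quantities $b_{kl}$, $Q_{kl}$, $|m_k|$ and $|\nu_k|$ are bounded, and $\bar u_k$ is Lipschitz in $\zeta_{<k}$.

After averaging over $g$, the coordinate $\bar u_{k,i}$ is a smooth function of $\tilde A_{ij}$. Its derivative is $\epsilon^{-1}\sum_{l<k}m_{l,j}\E_g[g_{l,i}\bar u_{k,i}]$. The analogue of \eqref{eq:kernel} for $\tilde A$ then gives $\nu_k=\epsilon^{-1}\sum_{l<k}m_l\circ\E[\tilde\tau^\T(g_l\circ\bar u_k)]$. By \eqref{eq:b} and \eqref{eq:RT},
\begin{equation}\label{eq:nu}
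\Big\|\hat\nu_k-\sum_{l<k}b_{kl}\hat m_l\Big\|_2\le\frac1\epsilon\sum_{l<k}\|\hat m_l\|_4\,\E\|(\tilde\tau^\circ)^\T(g_l\circ\bar u_k)\|_4=o(\sqrt N).
\end{equation}

\emph{Step 3: the interpolation.} For $s\in[0,1]$ define $y=y^s$ by $u_k=f_k(y_{<k})$, $y_k=\mu_k+\epsilon g_k$ and
\begin{equation}\label{eq:interp}
\mu_k=Bm_k+P^\perp\nu_k+\epsilon g_k'+P\Big[\sqrt s\,A\hat u_k+\sqrt{1-s}\,(\tilde A\hat m_k+z_k)+(1-s)\sum_{l<k}b_{kl}u_l\Big].
\end{equation}
The quantities $m_k,\nu_k,b_{kl},z_k$ are those of $\bar y$ and do not depend on $s$. Call $\phi(y,g',B)$ a \emph{test function} if it is pseudo-Lipschitz, of some order, for the norm $|y|+|g'|+\|B\|_{\op}$.

All these objects are functions of a standard Gaussian vector $\Gamma$. It collects the variables behind $A$ and $\tilde A$, the vectors $g,g'$, and a whitened version of $z$. Let
\[
\Lambda=1+\|A\|_{\op}+\|\tilde A\|_{\op}+|z|+|g|+|g'|=O_*(1).
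\]
A change $\Delta$ in $\Gamma$ changes $A,\tilde A$ in Frobenius norm, and $z,g,g'$ in the norm $|\cdot|$, by $O(\|\Delta\|_2/\sqrt N)$. By induction on $k$, $|y_k|\le C\Lambda^C$, and the local Lipschitz constant of $\Gamma\mapsto y_k$, from $\|\cdot\|_2$ to $|\cdot|$, is at most $C\Lambda^C/\sqrt N$. The same holds for $\bar y$. Lemma~\ref{lem:poincare} gives, for both processes and every test function,
\begin{equation}\label{eq:conc}
\phi-\E\phi=O_*(N^{-1/2}).
\end{equation}
In particular $\Var\phi(\bar y)\to0$. Also, each coordinate of $u_k$, $\bar u_k$ and $B^\T u_k$ deviates from its mean by $O_*(1)$, uniformly over coordinates, because it is $\sqrt N$ times a test function.

At $s=0$,
\[
\bar y_k-y_k=P^\perp\Big[\tilde A\hat m_k+z_k+\sum_{l<k}b_{kl}(\bar u_l-m_l)\Big]+\Big[\hat\nu_k-\sum_{l<k}b_{kl}\hat m_l\Big]+P\sum_{l<k}b_{kl}(\bar u_l-u_l).
\]
The first term has $o(N)$ nonzero coordinates, each centered with bounded variance. The second is $o(1)$ by \eqref{eq:nu}. By induction, $\|\bar y-y^0\|_\HH=o(1)$. We claim that for every $r\le T$ and every test function,
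\begin{equation}\label{eq:claim}
\sup_{s}\big|\E\phi(y^s_1,\dots,y_r^s,g',B)-\E\phi(\bar y_1,\dots,\bar y_r,g',B)\big|\to0 .
\end{equation}
This is trivial for $r=0$, and we have just shown that the difference at $s=0$ tends to zero for every $r$. Assume \eqref{eq:claim} for $r-1$. In Steps 4 and 5, the time indices $k,l$ are at most $r$.

\emph{Step 4: the derivative in $s$.} Condition on $g'$ and $B$. Given also $\theta=(A,\tilde AP,z)$, the vector $(y_1,\dots,y_r)$ has density
\[
\rho=(2\pi\epsilon^2)^{-rN/2}\exp\Big(-\sum_k\|y_k-\mu_k\|_2^2/(2\epsilon^2)\Big).
\]
For fixed $y$ the vectors $u_k$ are fixed, and $\mu_k$ is affine in $\theta$. Let $\partial_{k,i}$ denote differentiation in $\mu_{k,i}$. With $g_k=(y_k-\mu_k)/\epsilon$,
\[
\partial_{k,i}\rho=\rho\,g_{k,i}/\epsilon,\qquad\partial_{k,i}\partial_{l,j}\rho=\rho\,(g_{k,i}g_{l,j}-\delta_{kl}\delta_{ij})/\epsilon^2 .
\]
Differentiate $\E_\theta\rho$ in $s\in(0,1)$. Apply \eqref{eq:kernel} to the entries of $A$ and $\tilde A$, and Gaussian integration by parts to $z$. This gives $\frac{d}{ds}\E_\theta\rho=\E_\theta[\mathcal D\rho]$, where, with $i,j$ ranging over $S^c$,
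\begin{align*}
\mathcal D={}&\frac12\sum_{i<j}\tau_{ij}\Big(\sum_k(u_{k,j}\partial_{k,i}+u_{k,i}\partial_{k,j})\Big)^2-\frac12\sum_{i,j}\tilde\tau_{ij}\Big(\sum_km_{k,j}\partial_{k,i}\Big)^2\\
&-\frac12\sum_{k,l}\sum_iQ_{kl}\partial_{k,i}\partial_{l,i}-\sum_{l<k}\sum_ib_{kl}u_{l,i}\partial_{k,i}.
\end{align*}
Expanding the squares gives $\mathcal D\rho=\rho\,\Xi/(2\epsilon^2)$, where
\begin{align}
\Xi&=\sum_{k,l}(\hat g_k\circ\hat g_l-\delta_{kl}\hat\one)^\T\alpha_{kl}+2\sum_{l<k}\hat g_k^\T(\hat u_l\circ\alpha'_{kl})+\sum_k(\hat g_k\circ\hat u_k)^\T\tau(\hat g_k\circ\hat u_k),\label{eq:Xi}\\
\alpha_{kl}&=\tau^\circ(\hat u_k\circ\hat u_l)-\tilde\tau^\circ(\hat m_k\circ\hat m_l)+\big(\ip{\hat u_k}{\hat u_l}-\ip{\hat m_k}{\hat m_l}-Q_{kl}\big)\one,\notag\\
\alpha'_{kl}&=\tau^\circ(\hat g_l\circ\hat u_k)+\big(\ip{\hat g_l}{\hat u_k}-\epsilon b_{kl}\big)\one .\notag
\end{align}
Now multiply by $\phi$ and integrate over $y$, $g'$, $B$ and $s$. Fubini's theorem applies because $\phi$ and $\Xi$ have moments bounded in $s$. We obtain
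\begin{equation}\label{eq:deriv}
\E\phi(y^s,g',B)-\E\phi(y^0,g',B)=\frac1{2\epsilon^2}\int_0^s\E[\phi\,\Xi]\,ds' .
\end{equation}

\emph{Step 5: the score is small.} The vectors $u_1,\dots,u_r$ are Lipschitz functions of $y_{<r}$, so the induction hypothesis applies to them. The test functions $\ip v{u_k}$, with deterministic $|v|\le1$, give $\sup_s|\E u_k-m_k|\to0$. Together with the bound on coordinates after \eqref{eq:conc}, this yields
\[
\|\hat u_k\|_4\le\|\hat m_k\|_4+\|\E u_k-m_k\|_2+\|u_k-\E u_k\|_4=o_*(\sqrt N).
\]
Next take the test functions $\ip{\hat u_k}{\hat u_l}$ and $\ip{\hat g_l'}{\hat u_k}$. Since $\#S=o(N)$, their expectations under $\bar y$ are $\ip{\hat m_k}{\hat m_l}+Q_{kl}+o(1)$ and, for $l<k$, $\epsilon b_{kl}+o(1)$. The process $y^s$ depends on $g,g'$ only through $g+g'$, so $\ip{\hat g_l}{\hat u_k}$ has the same law as $\ip{\hat g_l'}{\hat u_k}$. By the induction hypothesis and \eqref{eq:conc}, the coefficients of $\one$ in $\alpha_{kl}$ and $\alpha'_{kl}$ are $o_*(1)$. Moreover, \eqref{eq:RT} gives
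\[
\|\tau^\circ(\hat u_k\circ\hat u_l)\|_4+\|\tilde\tau^\circ(\hat m_k\circ\hat m_l)\|_4=o_*(N^{1/4}),\qquad\|\tau^\circ(\hat g_l\circ\hat u_k)\|_4=O_*(1).
\]
It follows that
\[
\|\alpha_{kl}\|_4=o_*(N^{1/4}),\qquad\|\hat u_l\circ\alpha'_{kl}\|_2=o_*(\sqrt N).
\]

Consider a term of \eqref{eq:Xi} whose largest time index is $k$; note that $\alpha_{kl}=\alpha_{lk}$. Condition on all variables except $g_k,g_{k+1},\dots$. This fixes $u_1,\dots,u_k$ and the vectors $\alpha_{kl},\alpha'_{kl}$ in the term. The term then has conditional mean zero; for the last sum this uses $\tau_{ii}=0$. Its conditional variance is at most:
\begin{itemize}
\item $\|g_l\|_4^2\|\alpha_{kl}\|_4^2=o_*(N)$ in the first sum, for $l<k$;
\item $2\|\alpha_{kk}\|_2^2\le2\sqrt N\|\alpha_{kk}\|_4^2=o_*(N)$ in the first sum, for $l=k$;
\item $4\|\hat u_l\circ\alpha'_{kl}\|_2^2=o_*(N)$ in the second sum;
\item $2\sum_{i,j}\tau_{ij}^2u_{k,i}^2u_{k,j}^2\le2K^4|u_k|^4=O_*(1)$ in the third sum.
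\end{itemize}
Hence $\E\Xi=0$ and $\E\Xi^2=o(N)$, uniformly in $s$. By \eqref{eq:conc},
\[
|\E[\phi\,\Xi]|\le(\Var\phi)^{1/2}(\E\Xi^2)^{1/2}=o(1).
\]
With \eqref{eq:deriv}, this proves \eqref{eq:claim} for $r$ and closes the induction.

\emph{Step 6: the endpoint.} Let $y=y^1$. By \eqref{eq:claim} and \eqref{eq:conc}, $\phi(y)=\E\phi(\bar y)+\oP(1)$. Also
\[
y_k=PAPu_k+Bm_k+P^\perp\nu_k+\epsilon(g_k+g_k').
\]
Define $A^\sharp$ from $A$ by replacing the entries $(i,j)$ and $(j,i)$ with $\tilde A_{ij}$ whenever $i\notin S$ and $j\in S$. By (i), $A^\sharp$ has the law of $A$. It differs from $PAP+B+B^\T$ only on $S\times S$, and the difference has norm $\oP(1)$ by Lemma~\ref{lem:norm}.

It remains to show that $B(u_k-m_k)$ and $B^\T u_k-P^\perp\nu_k$ are $\oP(1)$. The vectors $P^\perp(u_k-m_k)$ and $B^\T u_k-P^\perp\nu_k$ have $o(N)$ nonzero coordinates, each of bounded variance. Their means are $o(1)$, by \eqref{eq:claim} applied to $\ip v{u_k}$ and $\ip{Bv}{u_k}$ with deterministic $|v|\le1$. So both vectors are $\oP(1)$. Since $B=BP^\perp$ and $\|B\|_{\op}=\OP(1)$, the proof is complete.
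\end{proof}

\section{Proof of Theorem~\ref{thm:crit}}\label{app:crit}

\begin{proof}[\textbf{Proof of part (a)}]
Take all $\tilde X_\chi$ Gaussian. Then the vectors $\sL_\chi u$ are jointly Gaussian and satisfy \eqref{eq:iso} for all $u$, centered or not. Applying the operators column by column, define
\[
Z^t_{R,e}=\sL_{(e,+)}\bar\eta_e^t,\qquad Z^{t+1}_{V,e}=\sL_{(e,-)}\bar\Psi_e^t .
\]
These have the law in Definition~\ref{def:gse}.

If $v$ is orthogonal to the columns of $\bar\Psi_e^{t-1}$, then $\sL_{(e,-)}v$ is independent of $Z_V^t$, hence of $\bar\eta_e^t$. As in Lemma~\ref{lem:op}, it follows that $\sL_{(e,-)}^*\bar\eta_e^t=\bar\Psi_e^{t-1}D^\T$ for any exact solution $D$ of the first equation in \eqref{eq:onsager}. Choose $D$ bounded, and put $\Delta=D-D^t_{V,e}$. Then \eqref{eq:onsager} gives
\[
\|\bar\Psi_e^{t-1}\Delta^\T\|_\HH^2=p^{-1}\operatorname{tr}\big(\Delta\,\E[(\bar\Psi_e^{t-1})^\T\bar\Psi_e^{t-1}]\,\Delta^\T\big)=o(1).
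\]
The same argument applies to $\sL_{(e,+)}^*\bar\Psi_e^t$. So $(Z_V,Z_R)$ satisfies \eqref{eq:glamp}, with $\sX_\chi$ in place of $X_\chi$, up to errors that are $o(1)$ in $\|\cdot\|_\HH$. Since the operators are bounded, the exact solution of that recursion is within $o(1)$ of $(Z_V,Z_R)$. In particular, its means $m_k$ are within $o(1)$ of the columns of $\E\bar\eta_e^t$ and $\E\bar\Psi_e^t$.

Under (D), Theorem~\ref{thm:flex} therefore applies with $S=\emptyset$. For Gaussian designs it applies with $S$ containing all indices. This gives (G) for Lipschitz $\phi$. The norm $|(Z_V,Z_R)|$ has bounded moments of all orders and vanishing variance. So the last step in the proof of Theorem~\ref{thm:flex} extends (G) to every order.
\end{proof}

\begin{proof}[\textbf{Proof of part (b)}]
Assume (G), and suppose that (D) fails. Consider the first failure in the order $\bar\eta^0,\bar\Psi^0,\bar\eta^1,\dots$. Suppose it occurs at $\bar\eta_e^t$; the case of $\bar\Psi_e^t$ is the same, with rows and columns of $X_e$ exchanged. Along a subsequence, there are $j=j(p)$ and a column $a$ such that $(\E\bar\eta_e^t)_{ja}/\sqrt{n_e}\to\alpha\ne0$.

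Write $X_e=X_e^-+\xi\,\mathbf e_j^\T/\sqrt{n_e}$, where $X_e^-$ has its $j$-th column set to zero and $\mathbf e_j$ is a coordinate vector. Run \eqref{eq:glamp} with $X_e^-$ in place of $X_e$ and the same Onsager coefficients. The resulting iterates $(V^-,R^-)$ are independent of $\xi$. We have
\begin{align*}
X_e\eta_e^s(V^s)-X_e^-\eta_e^s(V^{-,s})&=X_e^-\big[\eta_e^s(V^s)-\eta_e^s(V^{-,s})\big]+\xi\,\mathbf e_j^\T\eta_e^s(V^s)/\sqrt{n_e},\\
X_e^\T\Psi_e^s(R_e^s)-(X_e^-)^\T\Psi_e^s(R_e^{-,s})&=X_e^\T\big[\Psi_e^s(R_e^s)-\Psi_e^s(R_e^{-,s})\big]+\mathbf e_j\,\xi^\T\Psi_e^s(R_e^{-,s})/\sqrt{n_e}.
\end{align*}
By independence, the last term of the second line is $\OP(p^{-1/2})$ in the norm $|\cdot|$. The entries of $\eta_e^s(V^s)/\sqrt p$ are Lipschitz functions of the iterates. So (G) shows that the $j$-th row of $\eta_e^s(V^s)$ differs from that of $\E\bar\eta_e^s$ by $\oP(\sqrt p)$ in each entry. Hence the last term of the first line is $\oP(1)$ for $s<t$.

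By induction, the two runs agree up to $\oP(1)$ through $V^t$. The $a$-th columns $r,r^-$ of $R_e^t,R_e^{-,t}$ then satisfy $r=r^-+\alpha\xi+\oP(1)$. For $\omega\in\R$, independence gives
\[
\E\Big[\frac1{n_e}\sum_ie^{\mathrm i\omega r_i}\Big]=\E[e^{\mathrm i\omega\alpha\xi_1}]\;\E\Big[\frac1{n_e}\sum_ie^{\mathrm i\omega r_i^-}\Big]+o(1).
\]
By (G), along a further subsequence the left side tends to $e^{-\sigma^2\omega^2/2}$ for some $\sigma\ge0$. Since $|r^-|=\OP(1)$, the expected empirical laws of $r^-$ are tight, and we may assume that they converge. Thus a Gaussian law is the convolution of the law of $\alpha\xi_1$ with another probability law. Cram\'er's theorem \cite{Cramer} says that both factors of such a convolution are Gaussian. So $\xi_1$ is Gaussian, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:lasso}}\label{app:lasso}

A \emph{Gram recursion} starts from $v_0=(X_e^\T w_e)_{e\le E}$ and sets $v_k=X_{e_k}^\T X_{e_k}f_k(v_0,\dots,v_{k-1})$ for a fixed number of steps, with $f_k$ as in Definition~\ref{def:rec}.

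\begin{lemma}[Gram recursions are universal]\label{lem:gram}
For every Gram recursion and Lipschitz $\phi$, we have $\phi(v)=\bar\phi_p+\oP(1)$, where $\bar\phi_p$ is deterministic and does not depend on the laws of the entries.
\end{lemma}

For the next two lemmas, discard the environments with $\pi_e=0$ and absorb the other weights into $\Sigma_e$ and $w_e$. Stack the matrices $X_e\Sigma_e^{1/2}$ into $\XX\in\R^{n\times p}$ and the responses into $y$. Let $\mathcal L$ be the objective \eqref{eq:stack} and $\hat b$ a minimizer. The residual $r=y-\XX\hat b$ is the projection of $y$ onto the polyhedron $\{r:|\XX_j^\T r|\le\lambda_j\ \forall j\}$, where $\XX_j$ is the $j$-th column. Put $\hat s=\XX^\T r$.

\begin{lemma}[Restricted invertibility]\label{lem:inv}
Fix $\delta\in(0,1/2)$ and $\Lambda$. For large $p$, outside an event of probability $e^{-cp}$, the following holds whenever $\max_e\|X_e\|_{\op}\le\Lambda$. For all $v\in\R^p$ and all $J$ with $\#J\le(1-2\delta)n$,
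\begin{equation}\label{eq:inv}
\|v\|_2\le C\big(\|\XX v\|_2+\|v_{J^c}\|_1/\sqrt n\big).
\end{equation}
\end{lemma}

Since $\mathcal L(\hat b)\le\|y\|_2^2/2$, the case $J=\emptyset$ shows that $|\hat b|\le C$ on this event, provided $|y|\le C$.

\begin{lemma}[Nearly active coordinates]\label{lem:active}
Suppose that the designs are Gaussian, and replace each $w_e$ by an independent $\mathcal N(0,\sigma_e^2I)$ vector, where $\sigma_e^2=\|w_e\|_2^2/n_e$. There is $\delta>0$, depending only on the constants in the assumptions, such that for large $p$,
\[
\E\,\#\{j:|\hat s_j|\ge\lambda_j-\delta\}\le(1-3\delta)n .
\]
\end{lemma}

These lemmas are proved in Section~\ref{sec:aux2}. The way we combine the last two follows the stability argument of \cite{BM12}.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:lasso}}]
Call a statistic $U$ \emph{approximable} if the following holds. For any two designs satisfying Assumption~\ref{asp:design} and any $\epsilon>0$, some Lipschitz function $U'$ of a Gram recursion has $\limsup_p\PR(|U-U'|>\epsilon)\le\epsilon$ under both designs.

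Let $U$ be approximable and $\phi$ Lipschitz. By Lemma~\ref{lem:gram}, the values of $\phi(U)$ under two independent designs differ by $\oP(1)$. Take one design Gaussian, and let $\bar\phi_p$ be a median of $\phi(U)$ under it. Then $\phi(U)=\bar\phi_p+\oP(1)$ under the other design. If $|U|=\OP(1)$, truncation extends this to pseudo-Lipschitz $\phi$. A tuple of approximable statistics is approximable. So it suffices to show that each estimator is approximable.

\emph{The vector $\hat s$.} Choose $\Lambda$ so that $\max_e\|X_e\|_{\op}\le\Lambda$ with probability close to one under both designs, and work on this event. Choose a constant step size $h$ such that $h\|\XX\|_{\op}^2\le1$ there. Run proximal gradient descent from $b^0=0$. That is, $b^{t+1}$ is obtained by soft-thresholding $b^t+hs^t$ at the levels $h\lambda_j$, where
\[
s^t=\XX^\T(y-\XX b^t)=\sum_e\Sigma_e^{1/2}\big[X_e^\T X_e\Sigma_e^{1/2}(\beta_e-b^t)+X_e^\T w_e\big].
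\]
Both $b^t$ and $s^t$ are Lipschitz functions of a Gram recursion. By \cite[Theorem~3.1]{BT}, $\mathcal L(b^t)-\mathcal L(\hat b)\le\|\hat b\|_2^2/(2ht)$. By Lemma~\ref{lem:inv}, this is at most $Cp/t$ with probability tending to one. The optimality conditions give $|\hat s_j|\le\lambda_j$ and $\hat s_j\hat b_j=\lambda_j|\hat b_j|$. Therefore
\begin{equation}\label{eq:gap}
\frac12\|\XX(b^t-\hat b)\|_2^2+\sum_j(\lambda_j-|\hat s_j|)\,|b^t_j|\le\mathcal L(b^t)-\mathcal L(\hat b)\le Cp/t .
\end{equation}
Hence $|s^t-\hat s|^2\le C/t$, and $\hat s$ is approximable.

\emph{The nearly active set.} Take $\delta$ from Lemma~\ref{lem:active}. Let $\psi$ equal $1$ on $(-\infty,\delta/2]$, equal $0$ on $[\delta,\infty)$, and be linear in between. The function $\phi_0(s)=n^{-1}\sum_j\psi(\lambda_j-|s_j|)$ is bounded and Lipschitz.

For Gaussian designs, the law of $\hat s$ depends on $w_e$ only through $\|w_e\|_2$, by rotation invariance. So we may give $w_e$ a uniformly random direction, and then it is within $\oP(1)$ of a $\mathcal N(0,\sigma_e^2I)$ vector. Since $r$ is $1$-Lipschitz in $y$, Lemma~\ref{lem:active} gives $\E\phi_0(\hat s)\le1-3\delta+o(1)$ for Gaussian designs. As $\hat s$ is approximable, $\phi_0(\hat s)\le1-3\delta+\oP(1)$ for every design. Thus
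\[
J=\{j:|\hat s_j|\ge\lambda_j-\delta/2\}
\]
has at most $(1-2\delta)n$ elements with probability tending to one.

\emph{The Stacked Lasso.} Outside $J$ we have $\hat b_j=0$, so \eqref{eq:gap} gives $\|(b^t-\hat b)_{J^c}\|_1\le Cp/t$. By \eqref{eq:inv} and \eqref{eq:gap}, $|b^t-\hat b|\le C/\sqrt t$. So $\stac$ is approximable, and so is each $\hat\beta_e$, which is the case of one environment. The choices of $h$ and $t$ depend on $\Sigma_e,\beta_e,w_e$ and the penalties only through the constants in the assumptions. As the argument applies to every sequence of these parameters, it is uniform over the signals and the penalties.

\emph{The second step.} Run proximal gradient descent on the second objective, starting from $\stac$ for the first penalty and from $0$ for the second. The objective gap after $t$ steps is at most $Cp/t$, as above. If $\liminf n_1/p>1$, then \eqref{eq:inv} with $J=\{1,\dots,p\}$ shows that the objective is strongly convex. So the iterates approach $\se$. If $\pi_1=0$, condition on the other environments. The second step is then a single-environment Lasso, either with signal $\beta_1-\stac$ or with penalties $\mu(|(\stac)_j|)$. The preceding paragraph gives the same conclusion.

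Soft-thresholding is Lipschitz in both its argument and its level. So, after a fixed number of steps, the iterate is Lipschitz in $\stac$ on the event $\|X_1\|_{\op}\le\Lambda$. Replacing $\stac$ by a sufficiently accurate approximant shows that $\se$ is approximable.
\end{proof}

\subsection{Proof of Auxiliary Lemmas}\label{sec:aux2}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:gram}}]
A Gram recursion is a Lipschitz recursion that alternates between the channels $(e,+)$ and $(e,-)$. Let $\tilde X_{(e,+)}$ be a copy of $X_e$, let $\tilde X_{(e,-)}$ be Gaussian, and let $S$ be the set of features. Write $\sL_e=\sL_{(e,+)}$ and $\sL_e'=\sL_{(e,-)}$. Then $\sL_e^*\sL_e=I$ and $\sL_e^*w_e=0$. The vectors $\sL_e'r$ are jointly Gaussian and satisfy \eqref{eq:iso} for all $r$.

Run the recursion with the operators \eqref{eq:ops}, and write $u_k=f_k(v_0,\dots,v_{k-1})$. The initial vectors are $\sL_e'w_e$. Suppose inductively that $u_k$ is a function of the Gaussian vectors $\sL_e'w_e$, $e\le E$, and $\sL_{e_l}'\sL_{e_l}u_l$, $l<k$. Let $e=e_k$, and let $j,l$ range over the earlier steps in environment $e$. As in Lemma~\ref{lem:op}, $(\sL_e')^*u_k=a_0w_e+\sum_la_l\sL_eu_l$, where
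\[
a_0\|w_e\|_2^2=\E[(\sL_e'w_e)^\T u_k],\qquad\sum_la_l\,\E[u_j^\T u_l]=\E[(\sL_e'\sL_eu_j)^\T u_k].
\]
Hence
\[
r_k:=\sX_{(e,+)}u_k=a_0w_e+\sL_e\Big(u_k+\sum_la_lu_l\Big),\qquad v_k=\sX_{(e,-)}r_k=\sL_e'r_k+u_k+\sum_la_lu_l .
\]
This continues the induction. The covariances of the Gaussian vectors involved are determined by $\|w_e\|_2^2$ and the numbers $\E[u_j^\T u_l]$. So, by the same induction, the law of $(v_k)$ does not depend on the law of $\tilde X_{(e,+)}$.

Finally, $\E r_k=a_0w_e$, and $a_0$ is bounded because $|w_e|\ge c$. Since $\|w_e\|_\infty=o(\sqrt p)$, condition (ii) of Theorem~\ref{thm:flex} holds. That theorem completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:inv}}]
It suffices to show that $\|\XX v\|_2\ge c$ for all unit vectors $v$ with at most $(1-\delta)n$ nonzero coordinates. Indeed, for general $v$, let $J'$ consist of $J$ and the $\lfloor\delta n\rfloor$ largest coordinates outside $J$. Then $\|v_{J'^c}\|_2\le\|v_{J^c}\|_1/\sqrt{\lfloor\delta n\rfloor}$ and $c\|v_{J'}\|_2\le\|\XX v\|_2+C\|v_{J'^c}\|_2$, which gives \eqref{eq:inv}. We use the compressible--incompressible decomposition of \cite{RV}. Below, $\xi$ is a row of $\sqrt{n_e}X_e$.

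The variables $(\xi^\T a)^2$, for unit vectors $a$, have mean one. They are uniformly integrable, as one sees by splitting each entry into centered parts, one bounded and one of small variance. So $\PR(|\xi^\T a|\ge\theta)\ge\theta$ for some constant $\theta>0$. By the Chernoff bound, $\|X_ea\|_2\ge\theta^{3/2}/2$ outside an event of probability $e^{-cp}$. For fixed $m$, the $m$-sparse unit vectors have a net of any fixed mesh whose size is polynomial in $p$. A union bound gives $\|X_ea\|_2\ge\theta^{3/2}\|a\|_2/4$ for all $m$-sparse $a$. Hence there is $c_0>0$, independent of $m$, such that $\|\XX v\|_2\ge c$ whenever some $\Sigma_e^{1/2}v$ is within $c_0$ of an $m$-sparse vector in $\|\cdot\|_2$.

For any other $v$ and every $e$, remove the $m$ largest coordinates of $\Sigma_e^{1/2}v$. What remains has $\ell_2$ norm at least $c_0$ and entries at most $C/\sqrt m$. Condition on the corresponding $m$ entries of $\xi$ and apply Lindeberg's theorem to the others. Given $\epsilon>0$, we can choose $m$ so large that $\PR(|\xi^\T\Sigma_e^{1/2}v|\le\epsilon)\le2\epsilon/c_0$ for all such $v$. If $\|\XX v\|_2\le\epsilon\sqrt{\delta/2}$, this event occurs for at least $(1-\delta/2)n$ rows. The probability of that is at most $2^n(2\epsilon/c_0)^{(1-\delta/2)n}$.

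The set of these $v$ contains a net of mesh $c\epsilon$ and size at most $2^p(C/\epsilon)^{(1-\delta)n}$, with $c,C$ independent of $\epsilon$ and $m$. For small $\epsilon$, the union bound is at most $e^{-p}$. Passing from the net to all $v$ completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:active}}]
Let $\mathcal E=\{j:|\hat s_j|=\lambda_j\}$. Since $\XX$ has a density, almost surely $\#\mathcal E\le n$ and $\XX_{\mathcal E}$ has full column rank. For almost every $y$, the Jacobian of $y\mapsto r$ is the orthogonal projection onto the null space of $\XX_{\mathcal E}^\T$ \cite[Section~3]{TT}. So $\sum_i\partial r_i/\partial y_i=n-\#\mathcal E$.

\emph{Active coordinates.} Write $y_i=x_i^\T\beta_e+\varepsilon_i$, where $x_i$ is the $i$-th row of $\XX$ and belongs to environment $e$. Let $\hat b^{(i)}$ be the Lasso without row $i$, and put $a_i=x_i^\T(\hat b^{(i)}-\beta_e)$. As a function of $\varepsilon_i$, the residual $r_i$ is nondecreasing and $1$-Lipschitz, because $r$ is a projection onto a convex set. It vanishes at $\varepsilon_i=a_i$. So $|r_i|\le|\varepsilon_i-a_i|$. Moreover, on the event $|a_i|,|\varepsilon_i|\le M$,
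\[
r_i^2\le2M\int_{-M}^M\frac{\partial r_i}{\partial y_i}\,d\varepsilon_i\le C_M\,\E_{\varepsilon_i}\Big[\frac{\partial r_i}{\partial y_i}\Big],
\]
since the density of $\varepsilon_i$ is bounded below on $[-M,M]$.

By Lemma~\ref{lem:inv} and Gaussian norm bounds, $|\hat b^{(i)}|\le C$ outside an event of probability $e^{-cp}$. That exceptional event contributes $o(1)$ to $\E r_i^2$, as $|r_i|\le\|y\|_2$. Off it, $a_i$ and $\varepsilon_i$ are Gaussian with bounded variances, given the other rows. Summing over $i$,
\[
\E\|r\|_2^2\le C_M(n-\E\,\#\mathcal E)+\epsilon_Mn+o(n),\qquad\epsilon_M\to0\text{ as }M\to\infty .
\]
On the other hand, $c_1^{-2}\#\mathcal E\le\|\XX\|_{\op}^2\|r\|_2^2$, so $\E\,\#\mathcal E\le C\,\E\|r\|_2^2+o(n)$. For large $M$, these bounds give $\E\,\#\mathcal E\le CC_M(n-\E\,\#\mathcal E)+n/2$. Therefore $\E\,\#\mathcal E\le(1-c)n$.

\emph{Inactive coordinates.} If $j\notin\mathcal E$, then $\hat b_j=0$. In that case $r$ equals the residual $r^{(j)}$ of the Lasso without column $j$, which is a function of $y$ and the other columns. Given these, $\XX_j$ has independent Gaussian entries with precisions
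\[
n_e(\Sigma_e^{-1})_{jj}+\beta_{e,j}^2/\sigma_e^2\le Cn .
\]
So $\XX_j^\T r^{(j)}$ has conditional density at most $C\sqrt n/\|r^{(j)}\|_2$. For $\theta>0$, it follows that
\[
\PR\big(\lambda_j-\delta\le|\hat s_j|<\lambda_j,\ \|r\|_2\ge\theta\sqrt n\big)\le C\delta/\theta .
\]
If $\|r\|_2<\theta\sqrt n$ and $\|\XX\|_{\op}\le C$, at most $C\theta^2n$ coordinates have $|\hat s_j|\ge1/(2c_1)$. Altogether, for $\delta\le1/(2c_1)$,
\[
\E\,\#\{j:|\hat s_j|\ge\lambda_j-\delta\}\le(1-c)n+C\theta^2n+C\delta n/\theta+o(n).
\]
Choose $\theta$ small, and then $\delta$.
\end{proof}

\section{Supporting Technical Lemmas}

\begin{lemma}[{\cite[Corollary~3.12 and Remark~3.13]{BvH}}]\label{lem:norm}
Let $M$ be an $n\times n$ matrix with independent centered entries, or a symmetric matrix with such entries on and above the diagonal. Suppose that $|M_{ij}|\le\sigma_*$, and that the variances in each row and column sum to at most $\sigma^2$. Then, for a universal constant $C$ and all $t\ge0$,
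\[
\PR(\|M\|_{\op}\ge C\sigma+t)\le2n\exp\big(-t^2/(C\sigma_*^2)\big).
\]
\end{lemma}

The non-symmetric case follows from the symmetric one by dilation.

\begin{lemma}[Gaussian Poincar\'e inequality \cite{Pisier}]\label{lem:poincare}
Let $\Gamma$ be a standard Gaussian vector and $F$ a locally Lipschitz function with $F(\Gamma)$ integrable. For $q\ge1$,
\[
\E|F(\Gamma)-\E F(\Gamma)|^q\le C_q\,\E\|\nabla F(\Gamma)\|_2^q,
\]
where $C_q$ depends only on $q$.
\end{lemma}

\begin{lemma}[Stein kernel; cf.\ \cite{Chat}]\label{lem:stein}
Let $\xi=h(\gamma)$ be $K$-regular. There is a function $\tau(\gamma)$, with $|\tau|\le K^2$ and $\E\tau=1$, such that $\E[\xi F(\xi)]=\E[\tau F'(\xi)]$ for all $F\in C^1$.
\end{lemma}

\begin{proof}
Let $P_t$ be the Ornstein--Uhlenbeck semigroup and $H=\int_0^\infty e^{-t}P_th'\,dt$, so that $|H|\le K$. Since $\E h(\gamma)=0$, the Gaussian covariance identity gives $\E[h(\gamma)G(\gamma)]=\E[H(\gamma)G'(\gamma)]$ for Lipschitz $G$. Take $G=F\circ h$ and $\tau=Hh'$. The choice $F(x)=x$ gives $\E\tau=1$.
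\end{proof}

\end{document}
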